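\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Expanders have thick triangles: a proof by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malyshev proved that a bounded-degree expander on $n$ vertices has Gromov hyperbolicity $\Omega(\log n)$. We prove this by one double count, using only the definitions of expansion and of thin triangles. The proof gives an explicit constant. It also applies to any bounded-degree graph that contains a small-set expander as a subgraph.
\end{abstract}

\maketitle

\section{Introduction}

Graphs may have loops and repeated edges, and are regarded as geodesic spaces with edges of length $1$. A geodesic triangle is \emph{$\delta$-thin} if each side lies in the closed $\delta$-neighborhood of the union of the other two. Let $\delta_\Gamma$ be the least $\delta$ such that all geodesic triangles in $\Gamma$ are $\delta$-thin. For $h>0$, a graph with $n$ vertices is an \emph{$h$-expander} if every set $S$ of at most $n/2$ vertices has at least $h|S|$ neighbors outside $S$. Such a graph is connected.

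\subsection*{Previous work}
Benjamini \cite{Ben} proved that bounded-degree expanders are not uniformly hyperbolic. His argument, as recounted in \cite{Mal}, gives $\delta_\Gamma=\Omega(\log n/\log\log n)$. Malyshev \cite{Mal} improved this to $\delta_\Gamma=\Omega(\log n)$. That order is optimal, since the diameter is $O(\log n)$.

Both proofs delete a region between two distant vertices: a ball in \cite{Ben}, and a neighborhood of a geodesic segment in \cite{Mal}. They then compare two estimates. First, hyperbolicity makes every detour around the region exponentially long. In \cite{Mal} this takes five lemmas, which combine nearest-point projections with an induction by bisection. Second, balls in the punctured expander still grow quickly, so a short detour exists. DasGupta, Karpinski, Mobasheri and Yahyanejad \cite{DKMY} use the same deletion method to find poorly expanding sets algorithmically.

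For a fixed hyperbolic graph of bounded degree, expander subgraphs can also be excluded by combining the Bonk--Schramm embedding theorem \cite{BS} with separator bounds in hyperbolic space \cite{BST}; see \cite{Hume}.

\subsection*{What is new}
We give a direct proof of the following inequality.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an $h$-expander with $n$ vertices and degrees at most $d$. Put $b=d+1$ and $\delta=\delta_\Gamma$. For every integer $R\ge1$ with $b^{3R}\le n/2$,
\begin{equation}\label{eq:main}
(1+h)^R\le 4R\,b^{\delta}.
\end{equation}
\end{thm}

Taking logarithms gives the main theorem of \cite{Mal}.

\begin{cor}[Malyshev]\label{cor:mal}
For all $d\ge1$ and $h>0$ there is $C_{d,h}>0$ such that
\[
\delta_\Gamma>C_{d,h}\log n
\]
for every $h$-expander $\Gamma$ with $n$ vertices and degrees at most $d$, apart from finitely many trees.
\end{cor}

The exception is necessary: a single edge is a $1$-expander with $\delta_\Gamma=0$. It is implicit in \cite{Mal}, where the proof takes $n$ sufficiently large.

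Our proof needs neither of the two estimates above. It deletes nothing, uses no lemma about hyperbolic spaces, and invokes the thin-triangle condition once. It also extends without further work to small-set expanders and to subgraphs (Theorem~\ref{thm:sub}).

We group vertices according to where their geodesics to a base point pass. This idea is borrowed from Roe's proof \cite{Roe} of Gromov's theorem that hyperbolic groups have finite asymptotic dimension. It is well known that finite asymptotic dimension obstructs expansion; see \cite[Section 3]{Hume} for a quantitative form. Our observation is that a much cruder cover, taken at the single scale $R\asymp\log n$, already gives the optimal order of $\delta_\Gamma$. No result from these papers is used below.

\section{The proof}

For a vertex $v$ and a set of vertices $A$, let $B(v,r)$ and $N_r(A)$ be the sets of vertices within distance $r$ of $v$ and of $A$. The degree bound gives $|B(v,r)|\le b^r$ for all real $r\ge0$.

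\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expansion of a single vertex gives $1+h\le b$, so \eqref{eq:main} is trivial if $\delta\ge R$. Assume $\delta<R$.

Fix a vertex $o$, and for each vertex $x$ fix a geodesic $[x,o]$. Let $f(x)$ be the vertex reached by walking $2R$ steps from $x$ along $[x,o]$, stopping early if we reach $o$. The sets $A_v=f^{-1}(v)$ partition the vertices. We show that
\[
(1+h)^R\,n\ \le\ \sum_v|N_R(A_v)|\ \le\ 4R\,b^\delta\,n .
\]

\emph{Lower bound.} The set $N_R(A_v)$ lies in $B(v,3R)$, so it has at most $b^{3R}\le n/2$ vertices. We may therefore apply expansion $R$ times to get $|N_R(A_v)|\ge(1+h)^R|A_v|$. Sum over $v$.

\emph{Upper bound.} Fix a vertex $y$. We count the $v$ with $y\in N_R(A_v)$, that is, with $v=f(x)$ for some $x\in B(y,R)$. Any such $v$ is within $\delta$ of $[y,o]$. This is clear if $v=o$. Otherwise $\dist(x,v)=2R$, so $v$ is at distance at least $R>\delta$ from any geodesic $[x,y]$. As $v$ lies on the side $[x,o]$ of the $\delta$-thin triangle $xyo$, it must be within $\delta$ of the remaining side $[y,o]$.

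Let $w$ be a point of $[y,o]$ nearest to $v$. It is a vertex, and
\[
\dist(y,w)\le\dist(y,x)+\dist(x,v)+\dist(v,w)\le R+2R+\delta<4R.
\]
So $v$ lies in a ball of radius $\delta$ about one of the first $4R$ vertices of $[y,o]$. This leaves at most $4R\,b^\delta$ choices of $v$. Sum over $y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mal}]
Take $R=\lfloor\frac13\log_b(n/2)\rfloor$. There is $n_0=n_0(d,h)\ge2$ such that for $n\ge n_0$ we have $R\ge1$ and, by \eqref{eq:main},
\[
\delta_\Gamma\ \ge\ \frac{R\log(1+h)-\log(4R)}{\log b}\ >\ \frac{\log(1+h)}{4(\log b)^2}\,\log n .
\]

It remains to adjust the constant for $n<n_0$. There are finitely many trees of this size. If $\Gamma$ is not a tree, take a shortest cycle, of length $g\ge1$. It is isometrically embedded, since a shortcut would produce a shorter cycle. Three equally spaced points cut it into a geodesic triangle in which the midpoint of each side is at distance $g/6$ from the other two sides. Hence $\delta_\Gamma\ge1/6>(\log n)/(6\log n_0)$. Let $C_{d,h}$ be the smaller of the two constants.
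\end{proof}

The diameter form of Malyshev's theorem follows as usual. For $r=\lceil\log_{1+h}n\rceil$, every ball of radius $r$ has more than $n/2$ vertices, since otherwise expansion would give it at least $(1+h)^r\ge n$ vertices. Any two such balls meet, so any two vertices are within distance $2r$. Thus $\delta_\Gamma=\Omega(\diam\Gamma)$, with a constant depending only on $d$ and $h$ and with the same exceptions.

\section{Small sets and subgraphs}

The proof applied expansion only to sets of at most $b^{3R}$ vertices, and it did not need the geodesics to stay inside the expander. It therefore proves more.

\begin{thm}\label{thm:sub}
Let $X$ be a connected graph, possibly infinite, with degrees at most $d$ and with all geodesic triangles $\delta$-thin. Put $b=d+1$. Let $V$ be a finite nonempty set of vertices such that every $S\subseteq V$ with $|S|\le m$ has at least $h|S|$ neighbors in $V\setminus S$, where $h>0$. Then \eqref{eq:main} holds for every integer $R\ge1$ with $b^{3R}\le m$. In particular, for $m$ sufficiently large in terms of $d$ and $h$,
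\[
\delta>\frac{\log(1+h)}{4(\log b)^2}\,\log m .
\]
\end{thm}

\begin{proof}
As before we may assume $\delta<R$. Define $f$ as above, taking all distances and geodesics in $X$. For each vertex $v$ of $X$ put $A_v=V\cap f^{-1}(v)$.

For $0\le i<R$, the set $V\cap N_i(A_v)$ lies in $B(v,3R)$, so it has at most $m$ elements. Its neighbors in $V$ lie in $V\cap N_{i+1}(A_v)$. Hence $|V\cap N_R(A_v)|\ge(1+h)^R|A_v|$.

The upper bound in the proof of Theorem~\ref{thm:main} used only thinness and the degree bound. So each $y\in V$ still lies in at most $4R\,b^\delta$ of the sets $N_R(A_v)$, and
\[
(1+h)^R|V|\le\sum_v|V\cap N_R(A_v)|\le4R\,b^\delta|V|.
\]
For the last assertion, take $R=\lfloor\frac13\log_b m\rfloor$.
\end{proof}

For example, a connected bounded-degree graph that contains an $n$-vertex $h$-expander as a subgraph has hyperbolicity $\Omega(\log n)$, whether or not the subgraph is isometrically embedded. Also, for any fixed $\varepsilon>0$, expansion of the sets of size at most $n^\varepsilon$ is enough for Malyshev's bound $\delta_\Gamma=\Omega(\log n)$ in a connected graph of bounded degree.

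\end{document}
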